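\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newenvironment{pf}[1][Proof]{\par\noindent{\sc #1.}\ }{\qed\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ii}{\mathrm i}
\newcommand{\E}{\mathsf E}
\newcommand{\Pf}{\operatorname{Pf}}

\title{Kronecker pencils, Liouville tori,\\ and separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

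\begin{document}
\maketitle

\begin{abstract}
In 2003 Falqui and Pedroni showed that a bi-Hamiltonian system of
Gelfand--Zakharevich type is separable in Darboux--Nijenhuis coordinates,
provided that its Poisson pencil can be suitably projected onto a symplectic
leaf along a transversal foliation. So far such foliations have been found case
by case. We prove that for every real analytic Kronecker pencil, of any corank,
the foliation exists in a whole neighbourhood of every Liouville torus. The
separation variables are real and single-valued, and the separation relations
have the form $p_i^2=R_i(q_i,H^{(1)}(q_i),\dots,H^{(k)}(q_i))$, where the
$H^{(a)}(\la)$ are the Casimir functions of the pencil. In corank one the
relations can be put in St\"ackel form, which gives a converse to a theorem of
B\l aszak. We also show that the existence theorem is false in the smooth
category, that the St\"ackel form can fail in corank two, and that the
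separation variables cannot always be chosen one-to-one on the torus.
\end{abstract}

\tableofcontents

\section*{Introduction}

A bi-Hamiltonian system of Gelfand--Zakharevich (GZ) type \cite{GZ} lives on a
manifold $M^{2n+k}$ carrying a pencil $P_\la=P'-\la P$ of Poisson bivectors of
rank $2n$. Its Hamiltonians are the $n+k$ independent coefficients of $k$
polynomials $H^{(1)}(\la),\dots,H^{(k)}(\la)$ which are Casimir functions of
$P_\la$. A method of separation of variables for these systems was developed
around 2000 \cite{MT}, \cite{Bl98}, \cite{FMPZ} and was given its general form
by Falqui and Pedroni \cite{FP03}. It requires a $k$-dimensional foliation
$\mathcal Z$ such that
\begin{itemize}
\item[(a)] $\mathcal Z$ is transversal to the symplectic leaves of $P$;
\item[(b)] the local functions constant along $\mathcal Z$ are closed under both
Poisson brackets.
\end{itemize}
Each symplectic leaf of $P$ then carries a Nijenhuis operator. If this operator
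has $n$ distinct and functionally independent eigenvalues $q_i$, they can be
completed locally by momenta $p_i$ so that
\begin{equation}\label{DN}
\{q_i,q_j\}_\la=\{p_i,p_j\}_\la=0,\qquad \{q_i,p_j\}_\la=(q_i-\la)\delta_{ij}
\end{equation}
for all $\la$. These Darboux--Nijenhuis coordinates are separation variables in
the sense of Sklyanin \cite{Sk}.

The existence of $\mathcal Z$ is a hypothesis in \cite{FP02}, \cite{FP03}. It
amounts to a system of nonlinear PDEs, and the need to solve this system is
singled out in the recent paper \cite{Skr} as the weak point of the method.
Solutions are known in particular cases, such as the stationary KdV flows
\cite{FMPZ} and the examples of \cite{FP03}; a modification of the method works
for extended Clebsch and Manakov models \cite{Skr}. The general results known to
us go in the opposite direction. Extending the work of Ibort, Magri and Marmo
\cite{IMM}, B\l aszak \cite{Bl09} proved that every St\"ackel system lifts to a
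GZ system with separation relations
\begin{equation}\label{St}
\sum_{a=1}^k\phi_{ia}(q_i,p_i)\,H^{(a)}(q_i)=\psi_i(q_i,p_i),\qquad i=1,\dots,n.
\end{equation}
To the best of our knowledge it has remained open whether the method applies to
every GZ system, and whether every GZ system is of the form \eqref{St}.

The natural place to ask these questions is a neighbourhood of a Liouville torus.
Near a point they say little about a particular system, since by a theorem of
Turiel \cite{Tu} a GZ pencil has constant coefficients in suitable local
coordinates. Near a torus the pencil has functional invariants, namely the
periods of the flows. It is also at this level that Brouzet \cite{Br} and
Fernandes \cite{Fe} found obstructions to the existence of nondegenerate
bi-Hamiltonian structures.

Our main result, Theorem \ref{main}, says that for analytic Kronecker pencils
there is no obstruction. In a neighbourhood of any Liouville torus there are
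analytic functions $q_i,p_i$ satisfying \eqref{DN}, and hence a foliation with
properties (a), (b). The separation relations are
\begin{equation}\label{sep}
p_i^2=R_i\big(q_i,H^{(1)}(q_i),\dots,H^{(k)}(q_i)\big),\qquad i=1,\dots,n.
\end{equation}
The Casimir functions need not be polynomial in $\la$, so non-flat pencils are
included.

The idea of the proof is as follows. Near a torus the pencil is encoded by $n$
commuting vector fields $X_j(\la)=Y_j-\la X_j$ on the space of tori. A
nondegenerate system of relations \eqref{sep} defines $n$ families of ovals, and
their Abel map satisfies \eqref{DN} automatically. What has to be arranged is
that the periods of the ovals fit those of the given pencil on all nearby tori.
This becomes a linear problem once the branch points of the ovals are chosen. The
branch points move from torus to torus, but they move in such a way that the
fields $X_j(\la)$ lift without poles to the branched double cover of the
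$\la$-line. On one closed sheet of this cover the linear problem is solved by a
contour integral of Penrose type \cite{Pe}.

The paper is organized in the following way. Section \ref{s1} contains the
definitions and the normal form of a pencil near a torus. In Section \ref{s2} we
construct ovals with constant periods. In Section \ref{s3} we prove the existence
theorem, deduce that every analytic GZ system of corank one has the form
\eqref{St} near each Liouville torus, and apply the theorem to the argument shift
systems on compact Lie algebras. Section \ref{s4} shows that three natural
strengthenings of these results are false. Section \ref{s5} lists some remaining
questions.

Objects are real analytic unless we say otherwise. Our sign conventions are
$\{f,g\}=\langle df,Pdg\rangle$ and $(U\wedge V)dg=(Vg)U-(Ug)V$.

\section{Kronecker pencils near a Liouville torus}\label{s1}

\begin{defi}
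Let $P,P'$ be compatible Poisson bivectors on $M^{2n+k}$, $n\ge1$. Put
$P_\la=P'-\la P$ and $P_\infty=P$. The pencil is \emph{Kronecker} of corank $k$
if $P_\la$ has rank $2n$ at every point for every $\la\in\CP$.
\end{defi}

We use the following standard consequences of the Jordan--Kronecker theorem
\cite{GZ}, \cite{Za}. The kernels $\ker P_\la$, with $\la$ running through any
infinite set of real values, span the same subbundle $L\subset T^*M$ of rank
$n+k$. It contains $\ker P$ and is isotropic for all $P_\la$. Its annihilator
$\mathcal A\subset TM$ equals $P_\la L$ for every $\la\in\CP$ (after
complexification, if $\la$ is not real). Since $L$ is spanned by differentials of
local Casimir functions, $\mathcal A$ is integrable.

\begin{defi}
A \emph{Liouville torus} is a compact leaf $T$ of $\mathcal A$ near which
$\mathcal A=\ker db$ for a submersion $b$ with values in $\R^{n+k}$.
\end{defi}

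For a GZ system $b$ consists of the coefficients of the $H^{(a)}(\la)$. We always
shrink $M$ so that $b\colon M\to B$ is a fibration with compact connected fibres
$T_b$ over a small ball $B$, and $T=T_0$.

\begin{defi}
A foliation with properties (a) and (b) is called \emph{reducing}. A
\emph{separating system} is a collection of real functions $q_1<\dots<q_n$,
$p_1,\dots,p_n$ satisfying \eqref{DN}.
\end{defi}

A separating system and $k$ independent Casimir functions of $P$ form local
coordinates at every point. The level sets of $(q,p)$ are the leaves of a
reducing foliation, whose Nijenhuis operator has the distinct and independent
eigenvalues $q_i$.

By a \emph{commuting frame} on $B$ we mean vector fields $X_j(\la)=Y_j-\la X_j$,
$j=1,\dots,n$, which commute and are pointwise independent for each $\la\in\C$,
the $X_j$ being independent as well. Such frames span Kronecker webs; this
description of a web is used in \cite{PS} and, for $n=k=2$, goes back to
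\cite{MN}. A commuting frame defines differentials
$d_\la=\sum_j e^j\wedge X_j(\la)$, $d_\la^2=0$, on functions with values in the
exterior algebra generated by $e^1,\dots,e^n$. In particular
\[
(d_\la f)_j=X_j(\la)f,\qquad (d_\la u)_{ij}=X_i(\la)u_j-X_j(\la)u_i .
\]
We extend all objects holomorphically in $b$. For a compact set $K\subset\CP$,
the words ``near $K$'' mean ``in a neighbourhood of $K\times\{0\}$ in
$\CP\times\C^{n+k}$''.

\begin{lemm}\label{flow}
Near any closed disc $D\subset\C$ there are holomorphic coordinates
$(\la,t_1,\dots,t_n,\tau_1,\dots,\tau_k)$, real for real $(\la,b)$, such that
$X_j(\la)=\pa_{t_j}$ and $t=0$, $\tau=0$ at $b=0$. The same is true for the fields
$\la^{-1}X_j(\la)$ and closed discs in $\CP\setminus\{0\}$.
\end{lemm}

\begin{pf}
In Kronecker normal form the vectors $X_j(\la)|_0$ split into chains
$f_1-\la f_0,\dots,f_m-\la f_{m-1}$, $m\ge0$. The initial vectors $f_0$ of the
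chains span a real subspace $Q\cong\R^k$ which is complementary to
$\langle X_j(\la)|_0\rangle$ for all $\la\in\C$. The map
$(\la,t,\tau)\mapsto(\la,\exp(\sum t_jX_j(\la))\tau)$, $\tau\in Q\otimes\C$, is
injective on $D\times\{0\}$ and has invertible differential there. Hence it is
biholomorphic near this compact set. For the second statement exchange the roles
of $X_j$ and $Y_j$.
\end{pf}

In these coordinates $d_\la$, respectively $\la^{-1}d_\la$, is the de Rham
differential in $t$. So the Poincar\'e lemma holds near every compact subset of
such a disc.

The next statement is a version along a torus of Turiel's theorem \cite{Tu} that
an analytic Kronecker pencil is locally determined by its web.

\begin{theo}\label{nf}
A neighbourhood of a Liouville torus is isomorphic to $B\times\R^n/\Z^n$ with the
pencil
\begin{equation}\label{model}
P_\la=\sum_{j=1}^n\pa_{\theta_j}\wedge X_j(\la),
\end{equation}
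where $X_j(\la)$ is a commuting frame on $B$.
\end{theo}

\begin{pf}
Fix a fibre $T_b$ and a real $\la$. Let $\mathfrak t_\la$ be the $n$-dimensional
space of the vector fields $P_\la df|_{T_b}$, where $f$ is a function on $B$. Near
a point of $T_b$ choose Casimir functions $C_s$ of bivectors $P_{\la_s}$,
$\la_s\ne\la,\infty$, whose differentials form a basis of $L$. They are local
coordinates on $B$, and $P_\la dC_s=(\la_s-\la)PdC_s$. Thus
$\mathfrak t_\la=\mathfrak t_\infty$ near this point and, by analyticity, on all of
$T_b$.

The fibres are Lagrangian in the symplectic leaves of every $P_\la$. The
Arnold--Liouville theorem therefore gives one and the same torus action for all
$\la$, and this action preserves the whole pencil. Choose a section of $b$ and let
$\theta_j$ be the corresponding angles. For functions $f$ on $B$ we have
\[
\{\theta_j,f\}_\la=X_j(\la)f,\qquad \{\theta_i,\theta_j\}_\la=c_{ij}(\la),
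\]
where the vector fields $X_j(\la)$ and the functions $c_{ij}(\la)$ live on $B$ and
are affine in $\la$. The fields are independent because $P_\la L=\mathcal A$. The
Jacobi identity says that they commute and that $d_\la c(\la)=0$.

The substitution $\theta\mapsto\theta-a(b)$ replaces $c(\la)$ by $c(\la)-d_\la a$.
It remains to solve $d_\la a=c(\la)$ with $a$ independent of $\la$. By the
Poincar\'e lemma there are holomorphic solutions $a^0$ near $\{|\la|\le1\}$ and
$a^\infty$ near $\{|\la|\ge1\}\cup\{\infty\}$; for the second one divide the
equation by $\la$. Near the unit circle $a^0-a^\infty=d_\la f$ for some $f$. Split
the Laurent series of $f$ at fixed $b$ as $f=f^0-f^\infty$, where $f^\infty$
contains the negative powers of $\la$. Then $d_\la f^\infty$ is holomorphic at
infinity, so
\[
a:=a^0-d_\la f^0=a^\infty-d_\la f^\infty
\]
is holomorphic on all of $\CP$ and does not depend on $\la$. Its real part is the
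required solution.
\end{pf}

The same computation shows that a translation $\theta\mapsto\theta+u(b)$
preserves \eqref{model} if and only if
\begin{equation}\label{lin}
d_\la u=0\quad\text{for all }\la .
\end{equation}
The Casimir functions of \eqref{model} are the first integrals of the fields
$X_j(\la)$, that is, the functions of $\tau(\la,b)$.

\section{Ovals with constant periods}\label{s2}

In this section we fix a commuting frame and a real segment
$\Delta=[\la_0-\eps,\la_0+\eps]$, $\eps>0$.

\begin{defi}
An \emph{oval family} over $\Delta$ is a real analytic function $r(\la,b)$, defined
near $\Delta$, such that
\[
X_j(\la)\,r(\la,\cdot)=0\quad(j=1,\dots,n),\qquad r(\la,0)=\eps^2-(\la-\la_0)^2 .
\]
\end{defi}

For small $b$ the function $r(\cdot,b)$ has two simple zeros $e_\pm(b)$, with
$e_\pm(0)=\la_0\pm\eps$. For small real $b$ the curve $C(b)=\{p^2=r(q,b)\}$ is an
oval, which we orient clockwise. It bounds the area
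\[
I_r(b)=2\int_{e_-}^{e_+}\sqrt{r(q,b)}\,dq .
\]
The \emph{period vector} of $r$ is the $\R^n$-valued function on $B$ with
components
\begin{equation}\label{per}
X_jI_r=\oint_{C(b)}\frac{X_jr(q,b)}{2p}\,dq .
\end{equation}

\begin{theo}\label{ovals}
For every oval family $r^0$ there is an oval family $r=r^0+O(|b|^2)$ over the same
segment whose period vector does not depend on $b$.
\end{theo}

We first uniformize the ovals of $r^0$. Let $e_\pm$ be its zeros and put
\[
\Lambda(\zeta,b)=\frac{e_++e_-}2+\frac{e_+-e_-}4\,(\zeta+\zeta^{-1}).
\]
The map $\zeta\mapsto\la=\Lambda(\zeta,b)$ is a double cover of $\CP$ with deck
transformation $\iota(\zeta)=1/\zeta$. It is branched at $\zeta=\pm1$, where
$\Lambda=e_\pm$, and it maps the open unit disc biholomorphically onto the
complement of the segment $[e_-,e_+]$. Write
$r^0=(e_+-\la)(\la-e_-)g(\la,b)$, so that $g(\la,0)=1$. The function
\[
y=\frac{e_+-e_-}{2}\cdot\frac{\zeta-\zeta^{-1}}{2\ii}\,\sqrt{g(\Lambda,b)}
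\]
is holomorphic near the unit circle $S^1$. It is odd under $\iota$, it has simple
zeros along $\zeta=\pm1$ and no others, and $y^2=r^0(\Lambda,b)$.

Away from $\zeta=0,\pm1,\infty$ the pair $(\la,b)$ is a local coordinate system.
We denote by $\widehat X_j$ the vector field equal to $X_j(\la)$ in these
coordinates.

\begin{lemm}\label{lift}
The fields $\widehat X_j$ extend holomorphically across $\zeta=\pm1$. They commute,
are invariant under $\iota$, and annihilate $\Lambda$ and $y$.
\end{lemm}

\begin{pf}
In the coordinates $(\zeta,b)$ we have
\begin{equation}\label{hat}
\widehat X_j=Y_j-\Lambda X_j-\frac{Y_j\Lambda-\Lambda X_j\Lambda}{\pa_\zeta\Lambda}\,\pa_\zeta ,
\end{equation}
and the denominator has simple zeros along $\zeta=\pm1$. Differentiate the
identity $r^0(e_\pm(b),b)=0$ along $Y_j-e_\pm X_j$. Since $X_j(\la)r^0=0$ and the
zeros are simple, we get
\begin{equation}\label{self}
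Y_je_\pm-e_\pm X_je_\pm=0 .
\end{equation}
So the numerator in \eqref{hat} vanishes along $\zeta=\pm1$. The other assertions
are clear in the coordinates $(\la,b)$ and extend by continuity.
\end{pf}

Solutions of \eqref{self} are the self-propelled functions of \cite{KP}.

For a function $F$ holomorphic near $S^1$ put
\[
\langle F\rangle(b)=\oint_{S^1}F\,\pa_\zeta\Lambda\,d\zeta ,
\]
with $S^1$ oriented clockwise. Then $\langle y\rangle=I_{r^0}$ and
$\langle F\circ\iota\rangle=-\langle F\rangle$. Pushing the contour into the unit
disc, we can also write $\langle F\rangle=\oint_{\mathcal E}F\,d\la$. Here
$\mathcal E$ is a thin counterclockwise ellipse around $\Delta$ which does not
depend on $b$.

\begin{lemm}\label{penrose}
\begin{enumerate}
\item[(i)] If $\widehat X_jF=0$ for all $j$, then $u_j=X_j\langle F\rangle$ is a
solution of \eqref{lin}.
\item[(ii)] Every holomorphic germ $u(b)$ satisfying \eqref{lin} arises in this
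way. If $u(0)=0$, then one can take $F=O(|b|^2)$.
\end{enumerate}
\end{lemm}

\begin{pf}
(i) On $\mathcal E$ we have $X_j(\mu)F=(\la-\mu)X_jF$. Hence
$u=d_\mu\langle F/(\la-\mu)\rangle$ for $\mu$ outside $\mathcal E$. So $d_\mu u=0$
for these $\mu$, and therefore for all $\mu$.

(ii) By Lemma \ref{flow} there is a function $U^0(\la,b)$, holomorphic near
$\Delta$, with $X_j(\la)U^0=u_j$ and $U^0=0$ at $t=0$.

We solve the same equations near the closed unit disc $D$ of the $\zeta$-plane.
The fields $\widehat X_j$ have a pole at $\zeta=0$. However, in the coordinates
$(\la^{-1},b)$ the fields $\Lambda^{-1}\widehat X_j=\la^{-1}Y_j-X_j$ are
holomorphic, commuting and independent there. In particular the spaces
$\langle X_j(\Lambda(\zeta,0))|_0\rangle$ form a holomorphic subbundle of the
trivial bundle $\C^{n+k}$ over a neighbourhood of $D$. Over a disc such a
subbundle has a holomorphic complement $Q(\zeta)$. By \eqref{hat} the submanifold
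\[
\Sigma=\{(\zeta,b):b\in Q(\zeta)\}\supset D\times\{0\}
\]
is transversal to our fields along $D\times\{0\}$, including the points
$\zeta=\pm1$.

Condition \eqref{lin} gives $\widehat X_iu_j=\widehat X_ju_i$. So near each point
of $D\times\{0\}$ with $\zeta\neq0$ the problem
\[
\widehat X_jU^1=u_j,\qquad U^1|_\Sigma=0
\]
has a unique holomorphic solution. Near $\zeta=0$ solve
$\Lambda^{-1}\widehat X_jV=u_j$, $V|_\Sigma=0$, and put $U^1=V/\Lambda$. By
uniqueness these germs glue to a function $U^1$ holomorphic near $D$.

Now $F=(U^0(\Lambda,b)-U^1)/(2\pi\ii)$ is holomorphic near $S^1$ and
$\widehat X_jF=0$. The function $U^0$ is holomorphic inside $\mathcal E$, while
$U^1$ is holomorphic outside $\mathcal E$ and equals $V/\la$ near infinity. Hence
$\langle F\rangle=-V|_{\la=\infty}$. At $\la=\infty$ the equation for $V$ reads
$-X_jV=u_j$, so $X_j\langle F\rangle=u_j$.

If $u(0)=0$, then along $b=0$ the differential of $U^1$ vanishes both on
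$T\Sigma$ and on the $\widehat X_j$. So $U^1=O(|b|^2)$. The same holds for $U^0$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{ovals}]
Let $\gamma$ be the period vector of $r^0$ at $b=0$, and put
$u_j=\gamma_j-X_j\langle y\rangle$. Then $u(0)=0$, and $u$ satisfies \eqref{lin} by
Lemma \ref{penrose}(i). Take $F=O(|b|^2)$ as in Lemma \ref{penrose}(ii) and put
\[
G=\frac{F-F\circ\iota}{2y}.
\]
This function is holomorphic near $S^1$ and even under $\iota$, so it is a
holomorphic function of $(\la,b)$ near $\Delta$. It satisfies $X_j(\la)G=0$,
$G=O(|b|^2)$ and $\langle yG\rangle=\langle F\rangle$. For real $b$,
\[
\langle yG\rangle=2\int_{e_-}^{e_+}\sqrt{r^0}\,G\,d\la .
\]
Since $u$ is real, we may replace $G$ by its real part and still have
$X_j\langle yG\rangle=u_j$. Then $r=r^0(1+G)^2$ is an oval family, and
$X_jI_r=X_j\langle y\rangle+X_j\langle yG\rangle=\gamma_j$.
\end{pf}

\section{Existence of separation variables}\label{s3}

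We can now state the main result. The fields $X_j$ are those of Theorem \ref{nf}.

\begin{theo}\label{main}
Let $T$ be a Liouville torus of a real analytic Kronecker pencil, and let
$J_1<\dots<J_n$ be disjoint bounded open intervals. Then some neighbourhood of $T$
carries an analytic separating system $(q,p)$, with $q_i\in J_i$, and hence a
reducing foliation. Moreover:
\begin{enumerate}
\item[(i)] $p_i^2=r_i(q_i,b)$, where each $r_i$ is an oval family; in particular
$r_i(\la,\cdot)$ is a Casimir function of $P_\la$;
\item[(ii)] $\det\big((X_jr_i)(q_i,b)\big)\ne0$;
\item[(iii)] $(q,p)$ maps each torus $T_b$ onto the product of the ovals
$C_1(b)\times\dots\times C_n(b)$ as a finite covering.
\end{enumerate}
\end{theo}

If $H^{(1)}(\la),\dots,H^{(k)}(\la)$ are independent Casimir functions of $P_\la$,
analytic in $\la\in\bigcup J_i$, then $r_i$ is a function of $\la$ and of them. So
(i) takes the form \eqref{sep}. The $X_j$ span the tangent spaces to the levels of
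the Casimir functions of $P$ in $B$. Thus (ii) says that on each symplectic leaf
of $P$ the relations can be solved for the $n$ Hamiltonians.

\begin{lemm}\label{choice}
There are oval families $r_i$ over segments $\Delta_i\subset J_i$ such that
$\det((X_jr_i)(q_i,0))\neq0$ for all $q\in\Delta_1\times\dots\times\Delta_n$, and
the period vectors $\gamma_i$ of the $r_i$ are constant and form a basis of a
lattice $\Gamma\supset\Z^n$.
\end{lemm}

\begin{pf}
Take $\tau$ from Lemma \ref{flow} for a disc containing all $J_i$. Let $A(\la)$ be
the $n\times k$ matrix $((X_j\tau_a)(\la,0))$. For $\la$ in any interval the
covectors $d_b\tau_a(\la,0)$ span $T_0^*B$, so the columns of the matrices $A(\la)$
span $\R^n$. Hence we can choose successively $\la_i\in J_i$ and $w_i\in\R^k$ so
that the vectors $A(\la_i)w_i$ are independent. For small $\eps$ the segments
$\Delta_i=[\la_i-\eps,\la_i+\eps]$ lie in $J_i$, and
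\begin{equation}\label{det}
\det\big(A(q_1)w_1,\dots,A(q_n)w_n\big)\ne0\quad\text{on }\Delta_1\times\dots\times\Delta_n .
\end{equation}
Fix $\eps$. Condition \eqref{det} persists when each $w_i$ is replaced by a
polynomial $w_i(q_i)$ uniformly close to it on $\Delta_i$. The oval family
\[
r_i^0=\eps^2-(\la-\la_i)^2+\langle w_i(\la),\tau(\la,b)\rangle
\]
has at $b=0$ the period vector
\[
\gamma_i=\int_{\Delta_i}\frac{A(\la)w_i(\la)}{\sqrt{\eps^2-(\la-\la_i)^2}}\,d\la .
\]
The linear map $w_i\mapsto\gamma_i$ from polynomials to $\R^n$ is onto, because a
covector annihilating its image annihilates the columns of $A(\la)$ for all
$\la\in\Delta_i$. So an arbitrarily small change of $w_i$ makes $\gamma_i$
rational. The vectors $\gamma_i$ are independent, since their determinant is the
integral of \eqref{det} against a positive measure. Dividing all $w_i$ by a
suitable integer, we achieve $\bigoplus\Z\gamma_i\supset\Z^n$. Finally apply
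Theorem \ref{ovals} to each $r_i^0$. This does not change the first derivatives in
$b$ at $b=0$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
We use the normal form \eqref{model} and the oval families of Lemma \ref{choice}.
Let
\[
\widetilde M=\{(b,q,p):\ b\in B,\ (q_i,p_i)\in C_i(b)\text{ for all }i\}.
\]
On the oval $C_i(b)$ the form $dq/2p=dp/\pa_qr_i$ is analytic and has no zeros.
Define the Abel map by
\begin{equation}\label{abel}
\theta_j=\sum_{i=1}^n\int_{(e_{i,-}(b),\,0)}^{(q_i,p_i)}\frac{X_jr_i(q,b)}{2p}\,dq ,
\end{equation}
where $e_{i,-}$ is the left zero of $r_i$. By \eqref{per} its periods are the
$\gamma_i$, so it is an analytic map $\widetilde M\to B\times\R^n/\Gamma$. For small
$B$ condition (ii) holds on $\widetilde M$, so on each fibre the Abel map is a
local diffeomorphism of tori, hence a covering. It induces an isomorphism of
fundamental groups, so it is a diffeomorphism. Composing its inverse with the
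finite covering $B\times\R^n/\Z^n\to B\times\R^n/\Gamma$, we obtain analytic
functions $q_i,p_i$ near $T$ with properties (i)--(iii).

It remains to prove \eqref{DN}. Both sides are affine in $\la$, so we may fix a real
$\la$ outside the closures of the $J_i$. By analyticity we may work in a small open
set where all $p_i>0$. There $(q,b)$ are coordinates. Put
\[
W(q,b)=\sum_{i=1}^n\int_{e_{i,-}(b)}^{q_i}\frac{\sqrt{r_i(s,b)}}{s-\la}\,ds .
\]
The integrands vanish at the lower limits, and
$X_j(\la)r_i(s,\cdot)=(s-\la)X_jr_i(s,\cdot)$. Therefore $X_j(\la)W$ is the right-hand
side of \eqref{abel}, which is a local branch of $\theta_j$ up to a constant. On a
symplectic leaf of $P_\la$ choose local coordinates $(\theta,t)$ with
$X_j(\la)=\pa_{t_j}$. By \eqref{model} they are Darboux coordinates, with
$\{\theta_i,t_j\}_\la=\delta_{ij}$. On this leaf
\[
dW=\sum_i\frac{p_i\,dq_i}{q_i-\la}+\sum_j(\theta_j+\mathrm{const})\,dt_j ,
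\qquad\text{hence}\qquad
\sum_jd\theta_j\wedge dt_j=\sum_i\frac{dq_i\wedge dp_i}{q_i-\la}.
\]
This is \eqref{DN}.
\end{pf}

\begin{coro}\label{one}
Consider an analytic GZ system of corank one, with Casimir function
$H(\la)=h_0\la^n+\dots+h_n$. Near every Liouville torus it has a separating system
for which
\[
h_0q_i^n+h_1q_i^{n-1}+\dots+h_n=\psi_i(q_i,p_i),\qquad i=1,\dots,n,
\]
where $\psi_i$ is an analytic function on a plane annulus.
\end{coro}

\begin{pf}
Write $r_i=R_i(\la,H(\la))$. Then $X_jr_i=\pa_HR_i\cdot X_jH(\la)$, so
$\pa_HR_i\neq0$ by (ii). By the implicit function theorem the equation
$p^2=R_i(q,H)$ has a unique solution $H=\psi_i(q,p)$ close to $H(q)|_T$ for
$(q,p)$ near the circle $C_i(0)$.
\end{pf}

\begin{exa}
Let $\mathfrak g\cong\mathfrak g^*$ be a compact semisimple Lie algebra of rank $k$,
with basic invariants $f_1,\dots,f_k$, and let $a\in\mathfrak g$ be regular. Let $P$
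be the Lie--Poisson bivector and $P'$ the same bivector frozen at $a$. The
Mishchenko--Fomenko integrals \cite{MF} are the $n+k$ nonconstant coefficients of
the polynomials $f_s(x+\mu a)$ in $\mu$. If they are independent at $x$, then
$df_1,\dots,df_k$ are independent at $x+\mu a$ for every $\mu\in\C$. By Kostant's
criterion \cite{Ko} this means that all the elements $x+\mu a$ are regular. So the
pencil is Kronecker at $x$, and every connected component of a regular level of the
integrals is a Liouville torus. Choose intervals $J_i$ not containing $0$. Theorem
\ref{main} gives real Darboux--Nijenhuis coordinates near this torus, with
\[
p_i^2=R_i\big(q_i,f_1(a-q_ix),\dots,f_k(a-q_ix)\big).
\]
This holds for all types of $\mathfrak g$, including the exceptional ones.
\end{exa}

\begin{rema}
A separating system also exists near every point of an analytic Kronecker pencil,
whether or not the leaves of $\mathcal A$ are compact. Indeed, choose local Casimir
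functions $C_j$ of bivectors $P_{\la_j}$, $\la_j\ne0,\infty$, such that the fields
$PdC_j=\la_j^{-1}P'dC_j$ form a basis of $\mathcal A$. These fields commute and
preserve the pencil. In coordinates $(b,\theta)$ with $PdC_j=\pa_{\theta_j}$ the
coefficients of the pencil do not depend on $\theta$. So the germ extends to
$B\times\R^n/\Z^n$, and Theorem \ref{main} applies.
\end{rema}

\section{Counterexamples: smooth pencils, injectivity, and the St\"ackel property}\label{s4}

On $\R^{n+1}\times\R^n$, with coordinates $h_0,\dots,h_n,\theta_1,\dots,\theta_n$,
consider the GZ pencil of corank one
\begin{equation}\label{flat}
P_\la=\sum_{j=1}^n\pa_{\theta_j}\wedge(\pa_{h_{j-1}}-\la\pa_{h_j}),\qquad
H(\la)=h_0\la^n+\dots+h_n .
\end{equation}
Let $f$ be a smooth positive function of one variable. By \eqref{lin} the
translations $\theta_1\mapsto\theta_1+f(h_0)$ and $\theta_j\mapsto\theta_j+1$,
$j\ge2$, preserve the pencil. Denote the quotient by $M_f$, and let $T$ be the torus
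on which all $h_j$ vanish.

\begin{theo}\label{smooth}
A smooth reducing foliation exists near $T\subset M_f$ if and only if $f$ is analytic
at $0$. In particular Theorem \ref{main} is false for $C^\infty$ pencils, for every
$n\ge1$.
\end{theo}

\begin{pf}
If $f$ is analytic, apply Theorem \ref{main}. Conversely, let a reducing foliation be
spanned by the field $Z$ with $Zh_0=1$. Write $c=h_0$. The flow of $Z$ identifies a
neighbourhood of $T$ with $S\times(-\delta,\delta)$, where $S$ is a relatively compact
neighbourhood of $T$ in the leaf $c=0$. Let $x_1,\dots,x_{2n}$ be local coordinates on
$S$. By (b) the brackets $\{x_i,x_j\}_\la$ do not depend on $c$.

For every vector $V$ we have
$V\wedge P_\la^n=(-1)^n\,V(H(\la))\,\pa_{h_0}\wedge P^n$. Indeed, both sides vanish on
$\ker dH(\la)$, and by \eqref{flat} they agree for $V=\pa_{h_0}$. Since
$\pa_{h_0}\wedge P^n=Z\wedge P^n$, we get
\[
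Z(H(\la))=(-1)^n\,\frac{\Pf\{x_i,x_j\}_\la}{\Pf\{x_i,x_j\}} .
\]
This does not depend on $c$. Hence $h:=(h_1,\dots,h_n)=h^0(x)+c\,v(x)$ for some smooth
maps $h^0$ and $v$, which we may assume bounded.

The Liouville measure on the leaf of $P$ with a given value of $c$ is $dh\,d\theta$. It
also equals a measure $dx$ on $S$ that does not depend on $c$. So there is $\eta>0$ such
that, for $|c|<\eta$ and every smooth $\chi$ supported in $\{|h|\le2\eta\}$,
\begin{equation}\label{vol}
f(c)\int\chi\,dh=\int_S\chi\big(h^0(x)+c\,v(x)\big)\,dx .
\end{equation}
We use Ehrenpreis' cut-off functions (cf.\ \cite[Sec.~8.4]{Ho}). Fix a smooth
$\chi_0\ge0$ of integral $1$ supported in $\{|h|\le\eta\}$. Let $\chi_m$ be its
convolution with $m$ copies of $m^n\chi_0(mh)$. Then $\int\chi_m=1$, the support of
$\chi_m$ lies in $\{|h|\le2\eta\}$, and
$|\pa_v^m\chi_m|\le\|\chi_0\|_\infty(m|v|\,\|\nabla\chi_0\|_{L^1})^m$. Differentiating
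\eqref{vol} $m$ times with $\chi=\chi_m$ gives $|f^{(m)}(c)|\le C^{m+1}m^m$ for
$|c|<\eta$. So $f$ is analytic.
\end{pf}

The other two examples rely on the following property of arbitrary separating systems
(cf.\ \cite[Sec.~3]{FP03}).

\begin{lemm}\label{lines}
For a separating system, at every point the intersection
$\langle dq_i,dp_i\rangle\cap L$ is a line. It is spanned by a covector
$\alpha_i\in\ker P_{q_i}$. The vectors $P\alpha_i$ form a basis of $\mathcal A$, and
$P\alpha_i$ annihilates $q_j,p_j$ for $j\ne i$. The map $(q_i,p_i)$ has rank one on
every leaf of $\mathcal A$.
\end{lemm}

\begin{pf}
Put $\Pi_i=\langle dq_i,dp_i\rangle$ and $\Pi=\bigoplus\Pi_i$. The form $P$ is
nondegenerate on $\Pi$, and $T^*M=\Pi\oplus\ker P$. The subspace $\Pi\cap L$ has
dimension $n$ and is isotropic for $P$ and $P'$. So it is invariant under the operator
$N$ on $\Pi$ defined by $P'(\xi,\eta)=P(N\xi,\eta)$. Since $N=q_i$ on $\Pi_i$, the
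subspace is the sum of the isotropic subspaces $\Pi_i\cap L$, and each of them must be
a line. The vector $P_{q_i}\alpha_i\in\mathcal A$ is annihilated both by $\Pi$ and by
$\ker P$, so it is zero. The remaining assertions follow from \eqref{DN}.
\end{pf}

The covering in Theorem \ref{main}(iii) cannot always be of degree one. The obstruction
is arithmetic.

\begin{theo}\label{inj}
Let $n=3$ and $f\equiv1$. No separating system near $T\subset M_f$ is one-to-one on $T$.
\end{theo}

\begin{pf}
Suppose that $(q,p)$ is one-to-one on $T$. The map $(q_i,p_i)|_T$ has constant rank one.
The connected components of its fibres are compact leaves with trivial holonomy. So they
are the fibres of a fibration of $T$ over a circle $C_i$, and $(q_i,p_i)$ immerses $C_i$
in the plane. The map $T\to C_1\times C_2\times C_3$ is an injective local
diffeomorphism, hence a diffeomorphism. It follows that the segments $q_i(C_i)$ are
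disjoint. None of them is a point, because a circle cannot be immersed in a line.

By Lemma \ref{lines} the factor $C_i$ is a closed trajectory of the field
$PdH(\la)|_{\la=q_i}=q_i^2\pa_{\theta_1}+q_i\pa_{\theta_2}+\pa_{\theta_3}$. Let $\nu_i$ be
the image under $q_i$ of the time measure on this trajectory. Then the vectors
$\gamma_i=\int(q^2,q,1)\,d\nu_i(q)$ form a basis of $\Z^3$.

Let $m_i$ be the mass of $\nu_i$. Let $x_1<x_2<x_3$ be independent random variables with
laws $\nu_i/m_i$ and variances $\sigma_i^2>0$. The number
$m_i^2\sigma_i^2=\gamma_{i1}\gamma_{i3}-\gamma_{i2}^2$ is a positive integer. Write
$q_2(C_2)=[\alpha,\beta]$ and introduce the nonnegative variables $u=\alpha-x_1$,
$s=x_2-\alpha$, $t=\beta-x_2$, $w=x_3-\beta$. Then
\[
V:=(x_2-x_1)(x_3-x_2)(x_3-x_1)=(u+s)(t+w)(u+s+t+w)\ge u^2t+w^2s .
\]
Also $\E s\,\E t=\sigma_2^2+\E(st)\ge\sigma_2^2$. Hence
$\E V\ge\sigma_1^2\,\E t+\sigma_3^2\,\E s\ge2\sigma_1\sigma_2\sigma_3$. By the Vandermonde
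formula,
\[
1=|\det(\gamma_1,\gamma_2,\gamma_3)|=m_1m_2m_3\,\E V\ge2\prod_i m_i\sigma_i\ge2,
\]
a contradiction.
\end{pf}

Finally we show that Corollary \ref{one} does not extend to corank two. We say that a
separating system of a GZ pencil is \emph{of St\"ackel type} if relations \eqref{St} hold
with $(\phi_{i1},\dots,\phi_{ik})$ nowhere zero. Here $\phi_{ia},\psi_i$ are analytic
functions near $T$ which locally depend only on $(q_i,p_i)$.

\begin{theo}\label{nonSt}
There is an analytic GZ pencil with $n=k=2$ and a Liouville torus near which no analytic
separating system is of St\"ackel type.
\end{theo}

\begin{pf}
Let $b=(c_1,c_2,h_1,h_2)$ and
\[
P_\la=\sum_{a=1}^2\pa_{\theta_a}\wedge(\pa_{c_a}-\la\pa_{h_a}),\qquad H^{(a)}(\la)=c_a\la+h_a .
\]
For $l,m\ge1$ and $0\le j\le m$ let $u_{lmj}$ be the coefficient of $\la^j$ in
$H^{(1)}(\la)^lH^{(2)}(\la)^m$. Put $u=\sum\xi_{lmj}u_{lmj}$, where the $\xi_{lmj}$ are
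independent random variables, uniform on $[0,1]$. The series converges in the polydisc of
radius $1/2$, and $u_{c_1h_2}=u_{c_2h_1}$. By \eqref{lin} the translations of $\theta$ by
$(1+u_{h_1},u_{h_2})$ and by $(0,1)$ preserve the pencil. We pass to the quotient near
$b=0$ and show that it almost surely has the required property.

\emph{Step 1: an integral formula.} Suppose that a separating system of St\"ackel type
exists. Fix $i$, let $i'$ be the other index, and drop $i$ from $\phi_{ia}$ and $\psi_i$.
Put $\Phi=(q_i\phi_1,q_i\phi_2,\phi_1,\phi_2)$, so that \eqref{St} reads
$\psi=\Phi\cdot b$. Differentiating, we get
\[
\alpha:=\Phi\cdot db=d\psi-b\cdot d\Phi .
\]
This nonzero covector lies in $L$ and in $\langle dq_i,dp_i\rangle$. By Lemma
\ref{lines} the trajectories of $P\alpha=\phi_1\pa_{\theta_1}+\phi_2\pa_{\theta_2}$ on $T$
are the components of the fibres of $(q_{i'},p_{i'})$, so they are closed. Let $\ell$ be
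the trajectory through a fixed point of $T$. The two trajectories obtained for $i=1,2$
meet transversally, always with the same sign. Their homology classes are therefore
independent, and we may choose $i$ so that $\theta_1$ has a nonzero increment along $\ell$.

A neighbourhood of $\ell$ is the product of an annulus $S$, with local coordinates
$(q_i,p_i)$, and a ball with coordinates $(q_{i'},p_{i'},c_1,c_2)$. The functions
$\Phi,\psi$ live on $S$. On $\ell$ we have $\psi=0$ and $d\psi=\alpha\ne0$. So we can take
analytic coordinates $s\in\R/\Z$ and $z=\psi$ on $S$; write
$dq_i\wedge dp_i=\rho\,ds\wedge dz$. For small $b$ the nearby trajectories of $P\alpha$ on
$T_b$ project onto the closed curve $z=\Phi(s,z)\cdot b$. Along them
$\dot s=(1-\Phi_z\cdot b)/\rho$ and $\dot\theta_1=\phi_1$. The increment of $\theta_1$ is
$\kappa(1+u_{h_1})$ for a constant integer $\kappa\neq0$. With $g=\rho\phi_1/\kappa$, the
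residue theorem gives
\begin{equation}\label{int}
1+u_{h_1}(b)=\frac1{2\pi\ii}\int_0^1ds\oint_{|z|=1/\nu}\frac{g(s,z)\,dz}{z-\Phi(s,z)\cdot b}
\end{equation}
for small $b$. Here $\nu$ is an integer so large that $g$ and the components of $\Phi$ are
holomorphic and bounded by $\nu$ for $|\mathrm{Im}\,s|<1/\nu$, $|z|<2/\nu$.

\emph{Step 2: counting.} We use an entropy argument in the manner of \cite{KT}. Fix $\nu$
and put $\delta=1/(16\nu^2)$. Let $\mathcal S_\nu$ be the set of all right-hand sides of
\eqref{int} with such bounds, equipped with the supremum norm on the complex polydisc of
radius $\delta$. On this polydisc $|\Phi\cdot b|\le1/(4\nu)$. So the integral is a
Lipschitz function of $(g,\Phi)$ for the supremum norm on the two-dimensional torus of
integration.

The Fourier coefficients of $g$ and $\Phi$ on this torus decay at a fixed exponential
rate. For small $\eps$, the integral is therefore determined up to $\eps$ once
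$O(\log^2(1/\eps))$ bounded coefficients are known up to $\eps^2$. Consequently
$\mathcal S_\nu$ is covered by $\exp O(\log^3(1/\eps))$ balls of radius $\eps$. For
$\eps=\frac12\delta^{2N}e^{-N}$ this number is $\exp O(N^3)$.

The coefficient of $h_1^{l-1}c_2^jh_2^{m-j}$ in $u_{h_1}$ is $l\binom mj\xi_{lmj}$.
Suppose that $1+u_{h_1}$ lies in a given ball of radius $\eps$. By the Cauchy inequalities
each $\xi_{lmj}$ with $l,m\le N$ then lies in a given interval of length
$2\eps\delta^{-2N}=e^{-N}$. There are at least $N^3/2$ such variables, so this event has
probability at most $e^{-N^4/2}$. The event $1+u_{h_1}\in\mathcal S_\nu$ is thus contained
in an event of probability at most $\exp(O(N^3)-N^4/2)$ for every large $N$, and so it is
null. There are countably many $\nu$, so \eqref{int} almost surely fails.
\end{pf}

\section{Concluding remarks}\label{s5}

\begin{enumerate}
\item The areas of the ovals in Theorem \ref{main} are action variables of $P$ up to a
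rational linear change, because $PdI_{r_i}=\sum_j\gamma_{ij}\pa_{\theta_j}$. Veselov and
Novikov \cite{VN} constructed Poisson brackets and actions from families of algebraic
curves by formulas of this kind. Theorem \ref{main} shows that, if analytic ovals are
allowed in place of algebraic curves, every analytic Kronecker pencil arises in this way
near a Liouville torus, up to a finite covering.
\item The functions $R_i$ in \eqref{sep} are only analytic, and they depend on the torus
and on many choices. We make no claim about algebraic separation variables, such as those
sought in \cite{Sk}, \cite{Skr}, or about variables defined on a whole symplectic leaf.
\item It would be interesting to extend Theorem \ref{main} to nondegenerate singular
fibres, where the pencil ceases to be Kronecker. Another open question is which pencils of
corank $k\ge2$ have a separating system of St\"ackel type.
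\end{enumerate}

\end{document}
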